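\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\Gop}{\Gamma^{\rm op}}

\begin{document}

\title[The logarithm law for excursions in right-angled Artin groups]
{A short proof of the logarithm law for excursions in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Qing and Tiozzo showed that a typical element of length $n$ in an irreducible
right-angled Artin group has excursion of order $\log n$ in each family of
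standard flats. We give a short counting proof. It rests on one way of gluing
two geodesic words, and needs only the normal form theorem and Fekete's lemma.

The proof also shows that the excursion divided by $\log n$ converges in
probability to $1/\log\lambda$, where $\lambda$ is the growth rate of the group,
whatever the rank of the flats.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set and word length
$\Vert\cdot\Vert$. One way to say what a typical element of $G$ looks like is to
use the \emph{counting measure} $P_n$, the uniform probability measure on the
sphere $S_n := \{g\in G : \Vert g\Vert = n\}$. By analogy with the visits of a
geodesic to a cusp of a hyperbolic manifold, Qing and Tiozzo \cite{QT} asked how
far a typical geodesic of $G$ runs inside a single coset of a subgroup.

\begin{definition}[\cite{QT}]
The \emph{excursion} of $g\in G$ in a subgroup $H<G$ is
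$$\calE_H(g) := \max_{\gamma}\ \max_{t\in G}\ \operatorname{diam}(\gamma\cap tH),$$
where $\gamma$ ranges over the geodesics from $1$ to $g$ in the Cayley graph.
\end{definition}

\textbf{Example.} In $\Z\star\Z^2=\langle a,b,c \mid [b,c]=1\rangle$, the element
$abcba^{-1}$ has excursion $3$ in $\langle b,c\rangle$. Its excursion in
$\langle b\rangle$ is $2$, which is attained only on other geodesics, such as
$ab^2ca^{-1}$.

\smallskip
We consider the right-angled Artin group $\A(\Gamma)$ of a finite graph $\Gamma$,
with the vertices as generators. It is called \emph{non-elementary} when $\Gamma$
has two or more vertices, and \emph{irreducible} when the complementary graph
$\Gop$ is connected. Our purpose is a short proof of the following law.

\begin{introthm}\label{T:main}
Let $G=\A(\Gamma)$ be non-elementary and irreducible, with growth rate $\lambda$.
Let $H$ be the subgroup generated by a complete subgraph $\Gamma'\subseteq\Gamma$
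with $k\ge 1$ vertices. Then for every $\epsilon>0$,
$$P_n\left(g\in G \ :\ \frac{1}{\log\lambda}-\epsilon\le\frac{\calE_H(g)}{\log n}
\le\frac{1}{\log\lambda}+\epsilon\right)\to 1 \qquad\text{as } n\to\infty.$$
\end{introthm}

The main theorem of Qing and Tiozzo \cite[Theorem 1]{QT} has the same lower
constant, and the upper constant $k/\log\lambda$. For $k\ge2$,
Theorem~\ref{T:main} contains their statement and removes the factor $k$. For
$k=1$ it is their Corollary~2. In that case their Theorem~1, read literally, has no
$\epsilon$ in the upper bound, and this endpoint assertion is false
(compare \cite[Lemma 4.5]{QT}). We disprove it, and show that it fails only by an
additive error which is bounded in probability.

\begin{introthm}\label{T:vertex}
In the setting of Theorem~\ref{T:main}, let $k=1$. There is a constant $C$ such that
$$P_n\bigl(\,|\calE_H-\log_\lambda n|>t\,\bigr)\le C\lambda^{-t}
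\qquad\text{for all } n\ge1,\ t\ge0.$$
However, $P_n(\calE_H\le\log_\lambda n)$ does not tend to $1$.
\end{introthm}

We also recover their criterion for irreducibility. Here $G$ has
\emph{pure exponential growth} if $\#S_n/\lambda^n$ is bounded away from $0$ and
$\infty$, and $\calE_H$ is \emph{asymptotically logarithmic} if
$P_n(c_1\log n\le\calE_H\le c_2\log n)\to1$ for some $c_1,c_2>0$.

\begin{introcor}[{\cite[Theorem 3]{QT}}]\label{C:irred}
For non-elementary $\A(\Gamma)$, irreducibility is equivalent to the following:
the growth is pure exponential, and $\calE_{\langle v\rangle}$ is asymptotically
logarithmic for each vertex $v$.
\end{introcor}

Classical logarithm laws include those for runs in coin tossing \cite{ER} and for
cusp excursions \cite{Su}; Sisto and Taylor \cite{ST} proved one for random walks
on groups. The proof in \cite{QT} computes the growth series of the elements of
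bounded excursion from an amalgamated product, and follows its smallest pole as
the bound varies. It takes as input the exact exponential growth of $G$, due to
Gekhtman, Taylor and Tiozzo \cite[Theorem 11.1]{GTT}. Later, Chawla, Choi and
Tiozzo \cite[Theorem 1.3]{CCT} obtained a logarithm law for coarse excursions in
groups with a contracting element, with unspecified constants, using alignment
estimates for contracting geodesics.

The ideas used below all have precedents. A word spelled along a walk in $\Gop$
serves as a separator in the ``hat lemma'' of Abbes and Mairesse for trace monoids
\cite[Lemma 4.17]{AM}. Bounding growth from above by gluing elements together is
the method of Yang \cite[Section 5]{Ya}. Showing that a pattern is typical by
inserting it goes back at least to Kesten \cite{Ke}, and is the method of
\cite[Section 3]{CCT}, the argument closest to ours. What we add is that here a
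single insertion is enough, and that it can be undone exactly. We use none of
the results mentioned so far.

The proof consists of two counts. Up to a power of $m$, there are
$O(n\lambda^{n-m})$ ways to build an element of length $n$ around an excursion of
length $m$. Conversely, an element with no such excursion can be given one at any
of $n+1$ places, and the place can be read off from the result; so there are
$O(\lambda^{n+m}/n)$ of these elements. Section~\ref{S:glue} describes the
insertion and deduces $\#S_n\asymp\lambda^n$ from it, and Section~\ref{S:proof}
carries out the two counts.

\section{Background}\label{S:back}

\subsection{Geodesic words}
The group $G=\A(\Gamma)$ is generated by the vertices of the simplicial graph
$\Gamma$, with one commutation relation for each edge. For a vertex $s$, we call
$s$ and $s^{-1}$ the \emph{letters of type} $s$. Subwords always consist of
consecutive letters.

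A \emph{swap} exchanges two consecutive letters whose types are adjacent in
$\Gamma$, and a \emph{shuffle} of a word is the result of finitely many swaps. A
\emph{cancelling pair} in a word is a pair of letters $s^{\pm1},s^{\mp1}$ such that
every letter between them has type adjacent to $s$ in $\Gamma$. In particular, no
letter between them has type $s$. We use the standard normal form theorem.

\begin{theorem}[\cite{Se}, \cite{HM}]\label{T:normal}
A word is geodesic if and only if it has no cancelling pair. Two geodesic words
represent the same element if and only if one is a shuffle of the other.
\end{theorem}

\subsection{Growth}
Put $a_n:=\#S_n$. Cutting geodesics gives $a_{i+j}\le a_ia_j$, so by Fekete's lemma
$a_n^{1/n}$ converges to its infimum $\lambda$. This is the \emph{growth rate};
since $a_n\ge1$, balls have the same rate. Thus
\begin{equation}\label{E:fekete}
a_n\ge\lambda^n\qquad\text{for all } n\ge0.
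\end{equation}
If $G$ is non-elementary and irreducible then $\lambda\ge2$, because the positive
words in two non-adjacent vertices are geodesic and represent distinct elements.

\section{Gluing geodesic words}\label{S:glue}

Let $G$ be non-elementary and irreducible, and let $v$ be a vertex. Choose a closed
walk $v,u_1,\dots,u_\ell,v$ in $\Gop$ which visits every vertex, and let $u$ be the
word $u_1\cdots u_\ell$. Note that $\ell\ge1$ and $u_\ell\neq v$. For geodesic words
$x,y$ and $m\ge1$, define
$$W_m(x,y):=x\,v^{\alpha}u\ v^m\ u\,v^{\beta}\,y,$$
where $v^\alpha$ is a copy of the last letter of type $v$ in $x$, and $v^\beta$ is a
copy of the first letter of type $v$ in $y$. In either case we take $v$ if there is
no such letter. This word has length $\Vert x\Vert+\Vert y\Vert+m+2\ell+2$.

\begin{lemma}\label{L:glue}
Let $w\in G$ be the element represented by $W_m(x,y)$.
\begin{enumerate}
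\item The word $W_m(x,y)$ is geodesic.
\item Every geodesic word for $w$ has the form $Xv^mY$, where $X$ is a shuffle of
$xv^\alpha u$ ending in $u_\ell$, and $Y$ is a shuffle of $uv^\beta y$.
\item Given $w$, $m$ and $\Vert x\Vert$, there are at most four possibilities for
the pair of elements represented by $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z:=v^\alpha u\,v^m u\,v^\beta$ be the inserted word. By construction,
\begin{equation}\label{E:rigid}
\text{consecutive letters of $z$ are equal, or have types adjacent in $\Gop$.}
\end{equation}

(1) Suppose that $xzy$ has a cancelling pair. It does not lie within $x$ or within
$y$, as these are geodesic. Nor does it have one letter in each, as $z$ contains
letters of every type. So one of its letters lies in $z$; say the left one, the
other case being symmetric. The letter following it is either its inverse or has
type adjacent to its own in $\Gamma$, and so is outside $z$ by \eqref{E:rigid}.
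Hence the pair consists of $v^\beta$ and the first letter of type $v$ in $y$. But
these have the same sign.

(2) By (1) and Theorem~\ref{T:normal}, every geodesic word for $w$ is a shuffle of
$xzy$. Follow the individual letters through the swaps. Two letters whose types
are equal or adjacent in $\Gop$ never pass each other, so the letters of $z$ stay
in order. The word $v^\alpha u$ contains every type, so each letter of $x$ stays to
the left of some letter of $v^\alpha u$. Likewise each letter of $y$ stays to the
right of some letter of $uv^\beta$. Hence the central subword $u_\ell v^mu_1$ is
never disturbed, and every swap occurs entirely to its left or entirely to its
right.

(3) Take any geodesic word for $w$. By (2), its first $\Vert x\Vert+\ell+1$ letters
represent $xv^\alpha u$, and what remains after $m$ further letters represents
$uv^\beta y$. There are four choices of $(\alpha,\beta)$.
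\end{proof}

\begin{proposition}\label{P:growth}
There is a constant $K$ such that $\lambda^n\le a_n\le K\lambda^n$ for all $n\ge0$.
\end{proposition}

\begin{proof}
The first inequality is \eqref{E:fekete}. Let $L:=2\ell+3$, and choose a geodesic
word for each element of $G$. By Lemma~\ref{L:glue}, $W_1$ defines a map
$S_i\times S_j\to S_{i+j+L}$ which is at most four-to-one, so
$a_ia_j\le4a_{i+j+L}$. Induction on $r$, starting from $a_0=1$, gives
$a_n^{\,r}\le4^ra_{r(n+L)}$. Taking $r$-th roots and letting $r\to\infty$, we get
$a_n\le4\lambda^{n+L}$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Let $G$ and $H$ be as in Theorem~\ref{T:main}, and let $v_1,\dots,v_k$ be the
vertices of $\Gamma'$. We apply Section~\ref{S:glue} with $v=v_1$. Constants depend
only on $\Gamma$ and $\Gamma'$.

\subsection{Long excursions are rare}

\begin{proposition}\label{P:upper}
There is a constant $C_1$ such that for all $n,m\ge1$,
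$$P_n(\calE_H\ge m)\le C_1\,n\,m^{k-1}\lambda^{-m}.$$
\end{proposition}

\begin{proof}
If $g\in S_n$ and $\calE_H(g)\ge m$, then $g=xhy$ with $h\in H$,
$\Vert h\Vert\ge m$ and $\Vert x\Vert+\Vert h\Vert+\Vert y\Vert=n$. The element $h$
has a geodesic word $v_1^{e_1}\cdots v_k^{e_k}$, so after moving some of its letters
into $y$ we may assume $\Vert h\Vert=m$. There are then at most $2(2m+1)^{k-1}$
choices of $h$, since $e_1,\dots,e_{k-1}$ determine $e_k$ up to sign. By
Proposition~\ref{P:growth}, the number of such $g$ is at most
$$2(2m+1)^{k-1}\sum_{i=0}^{n-m}a_i\,a_{n-m-i}\le 2(3m)^{k-1}\,nK^2\lambda^{n-m}.$$
Now divide by $a_n\ge\lambda^n$.
\end{proof}

\subsection{Short excursions are rare}

\begin{proposition}\label{P:lower}
There is a constant $C_2$ such that for all $n,m\ge1$, with $N:=n+m+3\ell+3$,
$$P_n(\calE_H<m)\le C_2\,\frac{\lambda^m}{n}\,P_N(\calE_H\ge m)
\le C_2\,\frac{\lambda^m}{n}.$$
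\end{proposition}

\begin{proof}
Let $D:=\{g\in S_n:\calE_H(g)<m\}$ and $M:=m+\ell+1$. Fix a geodesic word for each
$g\in D$. For $0\le i\le n$, cut this word as $xy$ with $\Vert x\Vert=i$, and let
$\Phi(g,i)$ be the element represented by $W_M(x,y)$. By Lemma~\ref{L:glue}(1), it
lies in $S_N$ and has excursion at least $m$ in $H$.

We claim that $\Phi(g,i)$ determines $i$. Take any geodesic word for $\Phi(g,i)$,
and write it as $Xv^MY$ as in Lemma~\ref{L:glue}(2). Erasing from $X$ the $\ell+1$
letters which came from $v^\alpha u$ leaves a shuffle $x'$ of $x$, and $x'y$ is a
geodesic word for $g$. If $X$ had a subword $v^M$, then $x'$ would have a subword
$v^m$, contradicting $g\in D$. So $X$ has no such subword, and it ends in
$u_\ell\ne v$. Therefore the first occurrence of $v^M$ in our word comes after
exactly $\Vert X\Vert=i+\ell+1$ letters, which proves the claim.

By the claim and Lemma~\ref{L:glue}(3), the map $\Phi$ is at most four-to-one. Hence
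$$(n+1)\,a_n\,P_n(\calE_H<m)\le4\,a_N\,P_N(\calE_H\ge m),$$
and $a_N/a_n\le K\lambda^{m+3\ell+3}$ by Proposition~\ref{P:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $\epsilon<1/\log\lambda$ and $n\ge2$. Let
$m_\pm:=\lceil(\frac{1}{\log\lambda}\pm\epsilon)\log n\rceil$ and
$\delta:=\epsilon\log\lambda$, so that $\lambda^{m_-}\le\lambda n^{1-\delta}$ and
$\lambda^{m_+}\ge n^{1+\delta}$. The probability that one of the two inequalities
in the theorem fails is at most
\[
P_n(\calE_H<m_-)+P_n(\calE_H\ge m_+)\le
\bigl(C_2\lambda+C_1m_+^{k-1}\bigr)\,n^{-\delta}\to0. \qedhere
\]
\end{proof}

\subsection{Vertex groups}

\begin{proof}[Proof of Theorem~\ref{T:vertex}]
Proposition~\ref{P:upper} with $k=1$ and $m=\lfloor\log_\lambda n+t\rfloor+1$ gives
$P_n(\calE_H>\log_\lambda n+t)\le C_1\lambda^{-t}$. Proposition~\ref{P:lower} with
$m=\lceil\log_\lambda n-t\rceil$ gives
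$P_n(\calE_H<\log_\lambda n-t)\le C_2\lambda^{1-t}$; this event is empty if $m\le0$.

For the last assertion, take $m=\lfloor\log_\lambda n\rfloor+2$ in
Proposition~\ref{P:lower}. For large $n$ we have $N<\lambda n$, hence
$m>\log_\lambda N$, and so
$$P_n(\calE_H\le\log_\lambda n)\le C_2\lambda^2\,P_N(\calE_H>\log_\lambda N).$$
If the left side tended to $1$, the right side would tend to $0$, which is absurd.
\end{proof}

\subsection{The reducible case}

\begin{proof}[Proof of Corollary~\ref{C:irred}]
An irreducible group has both properties, by Proposition~\ref{P:growth} and
Theorem~\ref{T:main}. Suppose instead that $G=G_1\times G_2$, where the factors are
defined by non-empty subgraphs and have growth rates $\lambda_1\ge\lambda_2$. Word
length is additive over the factors, so $\lambda=\lambda_1$, and the elements of
$G_1$ have excursion $0$ in $\langle v\rangle$ for any vertex $v$ of the second
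factor. If $a_n\le K\lambda^n$ for some $K$, then \eqref{E:fekete} applied to $G_1$
gives $P_n(\calE_{\langle v\rangle}=0)\ge P_n(G_1)\ge1/K$ for all $n$. Thus
$\calE_{\langle v\rangle}$ is not asymptotically logarithmic.
\end{proof}

\end{document}
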